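\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\HWV}{\mathrm{HWV}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\GapP}{\mathsf{GapP}}
\newcommand{\SPP}{\mathsf{SPP}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\SharpP}{\#\mathsf P}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}

\title{The Computational Complexity of Multiplicity Obstructions\\ and Modular Plethysm Coefficients}
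\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fischer and Ikenmeyer (Comput Compl 2020) proved that plethysm coefficients are $\SharpP$-hard and lie in $\GapP$. These numbers are the multiplicities in the coordinate ring of a whole space of polynomials. Geometric complexity theory (GCT) needs the multiplicities in the coordinate rings of orbit closures inside that space, and it has long asked for combinatorial formulas for both kinds.

We show that the multiplicities of orbit closures are $\PSPACE$-complete, already for one explicit sequence of complex quartic forms. Deciding whether a given partition is a multiplicity obstruction is $\PSPACE$-complete as well.

We then show that the plethysm coefficients themselves, defined as dimensions of spaces of highest weight vectors, are $\PSPACE$-complete over every algebraically closed field of positive characteristic, even for a fixed inner parameter. So Stanley's problem of finding a combinatorial interpretation has a negative answer in every positive characteristic, unless $\PSPACE=\SPP$. In both settings the same assumption also excludes formulas with signs. Stanley's problem in characteristic zero remains open.

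The proofs extend the discrete tomography method from point sets to tensor networks.
\end{abstract}

\section{Introduction}\label{sec:intro}

Geometric complexity theory \cite{MS01,MS08} studies a form $f$ through the closure of its orbit under linear changes of variables. The coordinate ring of this variety decomposes into irreducible representations, and we write $\mult_\lambda(f)$ for the multiplicity of type $\lambda$. If $\mult_\lambda(f)<\mult_\lambda(g)$, then $g$ is not in the orbit closure of $f$, and $\lambda$ is called a \emph{multiplicity obstruction}. The vanishing of multiplicities alone cannot separate the padded permanent from the determinant \cite{BIP19}, while in some settings their values prove more than their vanishing does \cite{DIP19}; see also \cite{IK20,GU26}. One would therefore like to know these values. Mulmuley proposed to reach them through positive formulas, with plethysm coefficients as the prototype \cite{Mul09}.

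Plethysm coefficients are the multiplicities of the ambient space of forms. Finding a combinatorial interpretation for them is Problem~9 on Stanley's list \cite{Sta00}, and this is usually read as asking for membership in $\SharpP$. Fischer and Ikenmeyer \cite{FI20} showed that their positivity is $\NP$-hard, that their computation is $\SharpP$-hard, and that they lie in $\GapP$, so they do have a formula with signs. They have recently been placed in $\#\mathsf{BQP}$ \cite{CHPPW26}. For the related Kronecker coefficients, membership in $\SharpP$ is now known when one partition has two rows \cite{Two26} and for almost all inputs \cite{Alm26}. There are also general counting rules for Schubert and Kronecker coefficients whose objects are not known to be recognizable in polynomial time \cite{Lam26,GKX26}. Lam's rule rests on a matrix whose rank is the same over every field, which makes it natural to ask how plethysm depends on the field.

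On the negative side, the squared characters of the symmetric group are not in $\SharpP$ unless the polynomial hierarchy collapses \cite{IPP24}, but they are in $\GapP$. Evaluating highest weight vectors is $\NP$-hard \cite{BDI21}. Completeness for $\PSPACE$ is known in commutative algebra, for instance for membership in homogeneous ideals \cite{May97}, and Williamson \cite{Wil17} showed that modular representation theory can deviate wildly from characteristic zero. We know of no earlier $\PSPACE$-hardness result for multiplicities of orbit closures or for modular plethysm.

In this paper we determine the complexity of both. The multiplicities $\mult_\lambda(f)$ are $\PSPACE$-complete (Theorem~\ref{thm:orbit}), and so are plethysm coefficients in every positive characteristic (Theorem~\ref{thm:modular}). In the second case the input contains no polynomial and no matrix, only a partition. Neither family has a combinatorial interpretation, with or without signs, unless $\PSPACE=\SPP$.

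Our starting point is the use of pyramids from discrete tomography in \cite{BDG01,IMW17,FI20}. There the top layer of a pyramid carries a counting problem. We let it carry a tensor network, so that we can encode exponentially large systems of linear equations.

\subsection*{Structure of the Paper}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:results} states the results. Section~\ref{sec:column} passes from exterior to symmetric outer powers in arbitrary characteristic. Section~\ref{sec:networks} realizes exponentially long sums of tensor networks as single plethysm coefficients. The two main theorems are proved in Sections~\ref{sec:orbit} and~\ref{sec:modular}. Section~\ref{sec:foulkes} translates the modular result to the symmetric group, and Section~\ref{sec:upper} gives the matching upper bounds.

\section{Preliminaries from Representation Theory}\label{sec:prelim}

Let $\F$ be an algebraically closed field and let $V$ be an $\F$-vector space with ordered basis $x_1,\dots,x_r$. Let $U\subseteq\GL(V)$ consist of the maps that add to each $x_j$ a linear combination of earlier basis vectors. For a rational representation $M$, the space $\HWV_\lambda(M)$ of \emph{highest weight vectors} consists of the $U$-fixed vectors of weight $\lambda$. We use the same notation for products of general linear groups. Two standard facts will be needed \cite[II.2]{Jan03}. If $\HWV_\lambda(M)\ne0$, then $\lambda$ is nonincreasing. If $\lambda=(j,\dots,j)$, then $\HWV_\lambda(M)$ is the space on which every $g$ acts by $\det(g)^j$.

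The symmetric power $\Sym^cP$ is a quotient of $P^{\otimes c}$. The \emph{divided power} $\Gamma^cP$ is the subspace of symmetric tensors in $P^{\otimes c}$. It is spanned by the tensors $t^{\otimes c}$, and homogeneous polynomial maps of degree $c$ on $P$ correspond to linear maps on $\Gamma^cP$.

For a partition $\lambda$ of $nm$ with at most $r$ parts, the \emph{plethysm coefficient} and the \emph{dual plethysm coefficient} over $\F$ are
\[
a^\F_\lambda(n,m):=\dim\HWV_\lambda(\Sym^n\Sym^mV),\qquad
b^\F_\lambda(n,m):=\dim\HWV_\lambda(\Lambda^n\Sym^mV).
\]
They do not depend on $r$, and they depend on $\F$ only through its characteristic. For $\F=\C$ we omit the superscript and obtain the classical coefficients.

Let $\F=\C$. We let $V$ act on forms $f\in\Sym^mV^*$ by differentiation. This gives a pairing $\langle\cdot,\cdot\rangle$ between $\Sym^mV$ and $\Sym^mV^*$, and it identifies $\Sym^n\Sym^mV$ with the polynomial functions of degree $n$ on forms. The multiplicity $\mult_\lambda(f)$ is the dimension of the restriction of $\HWV_\lambda(\Sym^n\Sym^mV)$ to the orbit $\GL(V)f$. The difference $a_\lambda(n,m)-\mult_\lambda(f)$ is the multiplicity of $\lambda$ in the vanishing ideal of the orbit closure.

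The class $\GapP$ consists of the differences of two $\SharpP$ functions, and $\SPP$ consists of the languages whose indicator function lies in $\GapP$ \cite{FFK94}. We write $[w\in\cL]$ for the indicator function of a language $\cL$.

\section{Main Results: Completeness for Polynomial Space}\label{sec:results}

In the following problems $m$ and $\F$ are fixed. Partitions are encoded in unary, and forms are given by their integer coefficients in binary.

\begin{problem}[\textsc{OrbitMultiplicity}$(m)$]
Given a form $f$ of degree $m$ and a partition $\lambda$, output $\mult_\lambda(f)$.
\end{problem}

\begin{problem}[\textsc{Obstruction}$(m)$]
Given a form $f$ of degree $m$ in $r$ variables and a partition $\lambda$, accept if $\mult_\lambda(f)<\mult_\lambda(X_1^m+\dots+X_r^m)$.
\end{problem}

\begin{problem}[\textsc{Plethysm}$_\F(m)$ and \textsc{DualPlethysm}$_\F(m)$]
Given a partition $\lambda$ of $nm$, output $a^\F_\lambda(n,m)$ or $b^\F_\lambda(n,m)$, respectively.
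\end{problem}

Our first main result is about characteristic zero. The form in it depends only on the length of the input, so the hard instance is encoded in the partition alone.

\begin{theorem}\label{thm:orbit}
Let $m\ge4$ and $\cL\in\PSPACE$. From the length of a word $w$ one can compute, in time polynomial in $|w|$, a number $n$ and a form $f$ of degree $m$ in $n$ variables, and from $w$ one can compute in polynomial time a partition $\lambda$ of $nm$, such that
\[
\mult_\lambda(X_1^m+\dots+X_n^m)=a_\lambda(n,m)
\qquad\text{and}\qquad
a_\lambda(n,m)-\mult_\lambda(f)=[w\in\cL].
\]
\end{theorem}

The second main result is about the plethysm coefficients themselves.

\begin{theorem}\label{thm:modular}
Let $\F$ have positive characteristic, let $m\ge3$ and let $\cL\in\PSPACE$. From a word $w$ one can compute in polynomial time two instances $(\lambda,n)$ and $(\lambda',n')$ such that
\[
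b^\F_\lambda(n,m)-b^\F_{\lambda'}(n',m)=[w\in\cL].
\]
If $m\ge4$, the same holds with $a^\F$ in place of $b^\F$.
\end{theorem}

All of the above problems can be solved in polynomial space (Proposition~\ref{prop:upper}). Since $a_\lambda(n,m)$ is in $\GapP$ \cite{FI20} and $\GapP$ is closed under subtraction, we obtain the following.

\begin{corollary}\label{cor:main}
Let $m\ge4$ and let $\F$ have positive characteristic.
\begin{enumerate}
\item \textsc{Obstruction}$(m)$ is $\PSPACE$-complete under many-one reductions. So is deciding whether $\lambda$ occurs in the vanishing ideal of the orbit closure of $f$, and so is deciding whether two given coefficients $a^\F_\lambda(n,m)$ and $a^\F_{\lambda'}(n',m)$ are equal.
\item \textsc{OrbitMultiplicity}$(m)$, \textsc{Plethysm}$_\F(m)$ and \textsc{DualPlethysm}$_\F(m-1)$ are $\PSPACE$-complete under Turing reductions. If one of them is in $\GapP$, and in particular if one of them is in $\SharpP$, then $\PSPACE=\SPP$.
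\end{enumerate}
\end{corollary}

The equality $\PSPACE=\SPP$ would collapse the counting hierarchy and give $\mathsf{PP}=\oplus\mathsf P=\PSPACE$.

These results have three limits. They do not decide whether the classical coefficients $a_\lambda(n,m)$ are in $\SharpP$. The forms in Theorem~\ref{thm:orbit} are built for the reduction, so the theorem speaks against a general formula and says nothing about the determinant or the permanent in particular. Finally, Theorem~\ref{thm:modular} concerns exact values and their comparison, and we do not show that positivity is $\PSPACE$-hard.

\section{From Exterior to Symmetric Outer Powers}\label{sec:column}

In characteristic zero, the dimension count in the next lemma is part of the reduction from $m$ to $m+1$ in \cite{FI20}. We need an explicit isomorphism that works over every field.

\begin{lemma}\label{lem:column}
Let $\dim V=n\ge2$, let $k\ge1$, and let $\lambda$ be a partition of $nk$ with at most $n$ parts. The linear map
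\[
\Phi:\Lambda^n\Sym^kV\to\Sym^n\Sym^{k+1}V,\qquad q_1\wedge\dots\wedge q_n\mapsto\det(x_iq_j)_{i,j},
\]
restricts to an isomorphism from $\HWV_\lambda$ to $\HWV_{\lambda+(1^n)}$.
\end{lemma}

\begin{proof}
We have $g\Phi(\omega)=\det(g)\Phi(g\omega)$, so $\Phi$ maps the first space to the second.

View a tensor product of $j$ symmetric powers of $V$ as a space of polynomials in the entries of a $j\times n$ matrix. A highest weight vector whose weight has $n$ positive parts vanishes on every matrix whose last column is a combination of the others, because $U$ can clear that column. Therefore:
\begin{quote}
$(*)$\quad Such a vector is zero if $j<n$, and it is divisible by $\det$ if $j=n$.
\end{quote}

Put $X=\Sym^{k+1}V$, and let $\sigma:\Sym^nX\to X^{\otimes n}$ sum over all orderings of the factors. Let $\mathrm{alt}$ be the usual embedding of an exterior power into a tensor power. Expanding the determinant gives $\sigma\Phi(\omega)=\det\cdot\,\mathrm{alt}(\omega)$, so $\Phi$ is injective.

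Next we show that $\sigma$ is injective on $\HWV_{\lambda+(1^n)}$. This is clear in characteristic zero. In characteristic $p$, the kernel of $\sigma$ is the degree $n$ part of the ideal $\mathfrak a\subseteq\Sym X$ generated by the $p$-th powers of the elements of $X$. These powers span the Frobenius twist $X^{(1)}$, which embeds into $\Sym^{p(k+1)}V$. The degree $n$ part of $\mathfrak a^j/\mathfrak a^{j+1}$ is
\[
\Sym^j(X^{(1)})\otimes(\Sym X/\mathfrak a)_{n-pj}\;\subseteq\;\Sym^j\Sym^{p(k+1)}V\otimes X^{\otimes(n-pj)}.
\]
By induction on $t$, this formula shows that every $\Sym^t\Sym^sV$ has a filtration whose factors embed into tensor products of at most $t$ symmetric powers. For $\ker\sigma$ only $j\ge1$ occurs, so at most $j+n-pj<n$ symmetric powers are needed. By $(*)$, the kernel contains no nonzero highest weight vector of weight $\lambda+(1^n)$.

Now let $F\in\HWV_{\lambda+(1^n)}$. By $(*)$ we have $\sigma(F)=\det\cdot\,G$, where $G\in(\Sym^kV)^{\otimes n}$ is a skew-symmetric highest weight vector of weight $\lambda$. It suffices to show that $G=\mathrm{alt}(\omega)$ for some $\omega$, because then $F=\Phi(\omega)$. This is automatic unless $p=2$.

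For $p=2$, factor $\sigma$ through $\Sym^2X\otimes X^{\otimes(n-2)}$. By $(*)$, the image of $F$ in this space is killed by the multiplication $\Sym^2X\to\Sym^{2k+2}V$. The kernel of this multiplication is spanned by the exchange binomials $(vq)(v'q')-(v'q)(vq')$ with $v,v'\in V$ and $q,q'\in\Sym^kV$. Such a binomial symmetrizes to
\[
(v\otimes v'-v'\otimes v)(q\otimes q'-q'\otimes q).
\]
So $\sigma(F)$ vanishes to order two on the linear space where the first two rows agree. As $\det$ vanishes there to order exactly one, $G$ vanishes there. By skew-symmetry, only the terms of $G$ that begin with $q\otimes q$ for a monomial $q$ survive the restriction to this space, and distinct terms of this kind cannot cancel. Hence there are no such terms, and $G$ is alternating.
\end{proof}

\section{Tensor Networks via Discrete Tomography}\label{sec:networks}

\begin{definition}
A \emph{network} $\cN$ consists of a finite set of \emph{blocks} $b$, each with a vector space $V_b$ and a partition $\kappa_b$ with at most $\dim V_b$ parts, and a set of \emph{edges}, each of which is a set of three blocks. Put
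\[
W=\bigoplus_{\text{edges }\{b,b',b''\}}V_b\otimes V_{b'}\otimes V_{b''},\qquad H(\cN)=\HWV_\kappa(\Lambda W),
\]
where the group is $\prod_b\GL(V_b)$. A \emph{leveling} assigns distinct integers $a_b$ to the blocks so that the levels of three blocks, not necessarily distinct, sum to zero if and only if these blocks form an edge.
\end{definition}

All numbers in a network are encoded in unary. Note that $\Lambda W$ is the tensor product of the exterior algebras of the edges. A one-dimensional block only prescribes the total degree of the edges that contain it.

\subsection*{The Top Layer of a Pyramid}

Let $\cN$ be a leveled network for which $\nu=\frac13\sum_b|\kappa_b|$ is an integer, and let $k\ge3$. Let $Y$ be one more vector space, with basis $y_1,y_2,\dots$, and let $0\le\ell\le\dim Y$. (We need $Y\ne0$ only in Section~\ref{sec:orbit}.) Put $K=4\max_b|a_b|+1$ and
\[
V=\F z\oplus\bigoplus_bV_b\oplus Y.
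\]
Give $z$ the level $0$, give $V_b$ the level $K+a_b$, and give $Y$ the level $3K$. Order the basis of $V$ by increasing level. The level of a monomial is the sum of the levels of its factors.

The \emph{pyramid} $\Pi$ is the set of monomials of degree $k$ and level less than $3K$. It has at most $(\dim V)^3$ elements, and it contains $z^{k-1}x$ for every basis vector $x\notin Y$. The monomials of level exactly $3K$ span $z^{k-3}W\oplus z^{k-1}Y$. We identify $z^{k-3}W$ with $W$. Let $\pi$ be the wedge product of $\Pi$, and let $\eta=z^{k-1}y_1\wedge\dots\wedge z^{k-1}y_\ell$. Put $n=|\Pi|+\ell+\nu$, and let $\lambda$ be the sum of the weights of $\pi$, $\eta$ and $z^{(k-3)\nu}$ and the weight $\kappa$.

\begin{lemma}\label{lem:pyramid}
The map $\omega\mapsto\pi\wedge\eta\wedge\omega$ is an isomorphism $H(\cN)\to\HWV_\lambda(\Lambda^n\Sym^kV)$.
\end{lemma}

\begin{proof}
For a set of $n$ distinct monomials, consider the sum of the numbers $\text{level}-3K$. It is at least the corresponding sum over $\Pi$. Equality holds if and only if the set contains $\Pi$ and contains no monomial of level above $3K$. The sum depends only on the weight, and for the weight $\lambda$ we have equality. So the weight space consists of the vectors $\pi\wedge\eta\wedge\omega$ with $\omega\in\Lambda^\nu W$ of weight $\kappa$.

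Let $G=\GL(\F z)\times\prod_b\GL(V_b)\times\GL(Y)$. Let $N\subseteq U$ consist of the maps that add to each basis vector only vectors of strictly smaller level. Then $U=(U\cap G)N$. The group $N$ acts unipotently on the span of $\Pi$, and it fixes every monomial of level $3K$ modulo this span. So it fixes the whole weight space. The group $U\cap G$ fixes $\pi$ and $\eta$. Hence $\pi\wedge\eta\wedge\omega$ is fixed by $U$ if and only if $\omega\in H(\cN)$.
\end{proof}

If $\lambda$ is not a partition, or if $\nu$ is not an integer, then $H(\cN)=0$. In that case our reductions output a fixed instance of value zero, such as $b^\F_{(k-1,1)}(1,k)$ or $a^\F_{(k,1)}(1,k+1)$.

\subsection*{Divided Powers from Exterior Powers}

The next lemma is a three-factor version of the computation behind the Ringel self-duality of Schur algebras \cite{Don93}.

\begin{lemma}\label{lem:gadget}
Let $B_1,B_2,B_3$ have dimension at least $c$, and let $G=\prod_j\GL(B_j)$. There is an isomorphism, natural in $P_1,P_2,P_3$,
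\[
\Hom_G\Big(\Lambda^c(B_1\otimes B_2\otimes B_3),\ \bigotimes_{j=1}^3\Lambda^c(B_j\otimes P_j)\Big)\cong\Gamma^c(P_1\otimes P_2\otimes P_3).
\]
\end{lemma}

\begin{proof}
View the target as part of the exterior algebra of $\bigoplus_jB_j\otimes P_j$. Let $b_{j1},b_{j2},\dots$ be a basis of $B_j$, and put $v=\bigwedge_{i=1}^cb_{1i}\otimes b_{2i}\otimes b_{3i}$. This vector generates the source as a $G$-module, so evaluation at $v$ is injective.

The value at $v$ lies in the weight space $((1^c),(1^c),(1^c))$. Collecting, for each $i$, the three factors with index $i$ identifies this weight space with $(P_1\otimes P_2\otimes P_3)^{\otimes c}$. A simultaneous permutation of the indices $i$ multiplies $v$ by its sign. On the weight space it acts by its sign times the permutation of the tensor factors. So the value at $v$ is a symmetric tensor.

Conversely, a tensor $t\in P_1\otimes P_2\otimes P_3$ defines a $G$-map from $B_1\otimes B_2\otimes B_3$ to the degree $3$ part of the exterior algebra. Elements of odd degree square to zero, so this map extends multiplicatively to $\Lambda^c(B_1\otimes B_2\otimes B_3)$. The extension sends $v$ to $t^{\otimes c}$, and these tensors span $\Gamma^c$.
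\end{proof}

\subsection*{Exponentially Long Sums of Networks}

For $d\ge2$ and a space $B$ of dimension $2d-1$, define the \emph{hook module}
\[
Z(P,P')=\HWV_{(2,1^{2d-2})}\big(\Lambda^d(B\otimes P)\otimes\Lambda^d(B\otimes P')\big),
\]
where the highest weight vectors are taken for $\GL(B)$. It is a representation of $\GL(P)\times\GL(P')$.

\begin{lemma}\label{lem:sum}
Suppose that the following data are given.
\begin{itemize}
\item Vector spaces $P_0,\dots,P_M$, called \emph{ports}, with partitions $\mu=(\mu_0,\dots,\mu_M)$.
\item A list of \emph{slots} $e=(e_1,e_2,e_3)\in\{0,\dots,M\}^3$, with repetitions allowed, and a number $D\ge1$.
\item A list of \emph{hooks}, which are pairs $(i,i')$ with $i\ne i'$, and the number $d$.
\item A Boolean circuit that recognizes a set $\cY$ of strings and computes numbers $c_e(y)\in\{0,\dots,D\}$.
\item Numbers $D_0,\dots,D_M$ such that $\sum_{(e,j):\,e_j=i}c_e(y)=D_i$ for all $i$ and all $y\in\cY$.
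\end{itemize}
Then one can compute in polynomial time a leveled network $\cN$ with
\[
H(\cN)\cong\bigoplus_{y\in\cY}\HWV_\mu\Big(\bigotimes_{e}\Gamma^{c_e(y)}(P_{e_1}\otimes P_{e_2}\otimes P_{e_3})\otimes\bigotimes_{(i,i')}Z(P_i,P_{i'})\Big).
\]
If the circuit has further inputs that are fixed to a word $w$, and the other data do not depend on $w$, then only the partitions $\kappa_b$ depend on $w$. Their total size does not.
\end{lemma}

\begin{proof}
\emph{Equations.} We replace the circuit by equations of the form ``a sum of literals of distinct Boolean variables equals a constant''. A copy $X'$ of a variable $X$ is enforced by $X+\bar X'=1$. A gate $X=X_1\wedge X_2$ is enforced by $X_1+X_2+\bar X+\bar X'+\bar X''=3$, where $X'$ is a copy of $X$ and $X''$ is new. The output and the bits of $w$ are fixed by equations with one literal. The solutions are then in bijection with $\cY$.

We arrange that every variable occurs in some equation. We also arrange that each pair $(e,j)$ has its own $D$ \emph{counter variables}, of which exactly $D-c_e(y)$ are true. Finally, for each equation we add its complement, obtained by negating all literals and adjusting the constant.

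\emph{Blocks and edges.} Each port gives two blocks. The block $P_i^+$ is $P_i$ with the partition $\mu_i$. The block $P_i^-$ is one-dimensional with weight $D_i$. For each slot $e$ and each sign we add blocks $B_1^\pm,B_2^\pm,B_3^\pm$ of dimension $D$ and weight $(D^2,\dots,D^2)$, and one-dimensional \emph{tags} $\tau_1^\pm,\tau_2^\pm,\tau_3^\pm$ of weight $D$. We add the edge $\{B_1^\pm,B_2^\pm,B_3^\pm\}$ and the three \emph{legs} $\{B_j^\pm,P_{e_j}^\pm,\tau_j^\pm\}$.

For each hook $(i,i')$ we add a block $B$ of dimension $2d-1$ and weight $(2,1^{2d-2})$, one-dimensional blocks $\rho,\rho'$ of weight $d$, and the edges $\{B,P_i^+,\rho\}$ and $\{B,P_{i'}^+,\rho'\}$.

Each equation $s$ gives two one-dimensional blocks $s^\pm$, whose weight is the constant of the equation. There are two more one-dimensional blocks $\Omega^\pm$ of weight $\sum_iD_i$. We call the equations, $\Omega$ and the tags $\tau_j$ \emph{symbols}, so that every symbol has two blocks.

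The variables are represented by cycles, as in the classical reduction to three-dimensional matching \cite{GJ79}. The \emph{positive} symbols of a variable $X$ are the equations that contain $X$, together with its tag if $X$ is a counter variable. Its \emph{negative} symbols are the equations that contain $\bar X$, together with $\Omega$ if $X$ is a counter variable. Thanks to the complements, the two lists $s_1,\dots,s_t$ and $r_1,\dots,r_t$ have the same length. All $2t$ symbols are distinct. Add one-dimensional blocks $u_1,\dots,u_{4t}=u_0$ of weight $1$. For $1\le j\le4t$, add the edge that consists of $u_{j-1}$, $u_j$ and the $j$-th block in the list
\begin{equation}\label{eq:cycle}
s_1^+,r_1^+,\dots,s_t^+,r_t^+,\;s_1^-,r_1^-,\dots,s_t^-,r_t^-.
\end{equation}

\emph{Highest weight vectors.} The blocks $u_j$ force each cycle to use either all of its odd edges or all of its even edges. We read these two cases as ``true'' and ``false''. The equation blocks force the assignment to be a solution, so it corresponds to some $y\in\cY$. The number of false counter variables is then $\sum_iD_i$, as $\Omega^\pm$ requires.

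The tags force all legs of a slot $e$ to have degree $c=c_e(y)$. So the edge $\{B_1,B_2,B_3\}$ has degree $D^3-c$, and
\[
\Lambda^{D^3-c}(B_1\otimes B_2\otimes B_3)\cong\Lambda^c(B_1\otimes B_2\otimes B_3)^*\otimes\bigotimes_j\det(B_j)^{D^2}.
\]
By Lemma~\ref{lem:gadget}, taking highest weight vectors for the three blocks $B_j$ leaves $\Gamma^c(P^\pm_{e_1}\otimes P^\pm_{e_2}\otimes P^\pm_{e_3})$. For the sign $-$ these spaces are one-dimensional, and their product has the weight that the blocks $P_i^-$ require. Each hook leaves its hook module. This proves the formula for $H(\cN)$.

\emph{The leveling.} We first define the levels as linear forms in independent indeterminates.
\begin{itemize}
\item $P_i^\pm$ has level $\pm\alpha_i$.
\item Each slot has its own $\beta_1,\beta_2$, and we put $\beta_3=-\beta_1-\beta_2$. The block $B_j^\pm$ has level $\pm\beta_j$, and $\tau_j^\pm$ has level $\mp(\beta_j+\alpha_{e_j})$.
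\item Each hook has its own $\beta$. The blocks $B,\rho,\rho'$ have levels $\beta$, $-\beta-\alpha_i$, $-\beta-\alpha_{i'}$.
\item Each symbol $s$ that is not a tag has its own $\varepsilon_s$, and $s^\pm$ has level $\pm\varepsilon_s$.
\item Each cycle has its own $\theta$. The block $u_0$ has level $\theta$, and the remaining levels are determined by requiring that the edges sum to zero. This is consistent, since the alternating sum of the levels in \eqref{eq:cycle} vanishes.
\end{itemize}
Any $2t$ cyclically consecutive entries of \eqref{eq:cycle} belong to distinct symbols, and at most one of these is a tag. It follows that all levels are distinct. They are also nonzero, and every edge has sum zero. Conversely, consider three blocks whose levels sum to zero.

Suppose that one of them lies on a cycle. To cancel $\theta$, the triple must consist of two blocks $u_j,u_{j'}$ of this cycle with $j-j'$ odd, and a block on no cycle. Up to sign, the levels of $u_j$ and $u_{j'}$ add up to the alternating sum of the levels \eqref{eq:cycle} along the shorter arc between them. If this arc has length at least $3$, the sum involves two indeterminates $\varepsilon_s$, which the third block cannot cancel. So the arc has length $1$, and the triple is an edge.

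Now suppose that no block lies on a cycle. If some $\varepsilon_s$ occurs, the triple contains $s^+$ and $s^-$, which forces the third level to be zero. This is impossible. If the $\beta$ of a hook occurs, the triple contains $B$ and one of $\rho,\rho'$, so it is an edge.

If the $\beta_j$ of a slot occur, there are two ways to cancel them. The first uses two blocks with the same index $j$ and one port. These two blocks cannot have opposite levels, so we obtain a leg. The second uses one block for each $j$. Up to a global sign, each of them is $B_j^+$ or $\tau_j^-$. Every $\tau_j^-$ contributes some $+\alpha_i$, so none occurs, and we obtain $\{B_1^\pm,B_2^\pm,B_3^\pm\}$. Finally, the levels of three ports never sum to zero.

It remains to substitute integers so that polynomially many nonzero linear forms stay nonzero. We assign the indeterminates one at a time. Each form excludes at most one value, namely when its last indeterminate is assigned. So values of polynomial size suffice.

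The word $w$ enters only through the constants of the equations. The constants of an equation and its complement have a fixed sum, which gives the last claim.
\end{proof}

\section{Proof of Main Theorem~\ref{thm:orbit}}\label{sec:orbit}

In this section $\F=\C$. Let $\xi_0,\xi_1$ be a basis of $(\C^2)^*$ and put $\xi_*=\xi_0-\xi_1$. For $y\in\{0,1,*\}^M$ let $\xi_y=\xi_{y_1}\otimes\dots\otimes\xi_{y_M}$.

\subsection*{Reduction from Polynomial Space to Linear Dependence}

\begin{lemma}\label{lem:forest}
For $\cL\in\PSPACE$ there are nonempty sets $\cY_w\subseteq\{0,1,*\}^M$, where $M$ depends only on $|w|$ and is polynomially bounded, with the following properties. Membership in $\cY_w$ is decidable in polynomial time given $w$, and the space of linear relations among the $\xi_y$, $y\in\cY_w$, has dimension $[w\in\cL]$.
\end{lemma}

\begin{proof}
Take a deterministic polynomial-space machine for $\cL$ and equip it with a step counter. This gives a partial successor function $F$ on strings of a fixed polynomial length, computable in polynomial time, all of whose orbits terminate. We can arrange that $w\in\cL$ if and only if the orbit of an initial string $c_0$ ends in a designated string $c_1\ne c_0$, on which $F$ is undefined.

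We simulate $F$ by single bit flips on triples $(A,B,\beta)$ of two strings and one bit. Let $\beta=0$. If $F(A)$ is undefined, there is no move. Otherwise flip the first bit of $B$ that differs from $F(A)$, or flip $\beta$ if there is none. Let $\beta=1$. Then flip the first bit of $A$ that differs from $B$, or flip $\beta$ if there is none.

Every vertex of this cube $\{0,1\}^M$ has at most one move, and every sequence of moves terminates. So the moves form a forest with one terminal vertex in each tree. The vertices $s=(c_0,c_0,0)$ and $t=(c_1,c_1,0)$ lie in the same tree if and only if $w\in\cL$.

Write each edge of the forest as a word with one $*$, and let $\cY_w$ consist of these words together with $s$ and $t$. An edge $y$ with endpoints $u,v$ has $\xi_y=\pm(\xi_u-\xi_v)$. These vectors are independent, and the quotient by their span has one basis vector for each tree. The claim follows.
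\end{proof}

\subsection*{Reduction from Linear Dependence to \textsc{OrbitMultiplicity}}

Apply Lemma~\ref{lem:sum} to $\cY_w$ with $D=1$ and no hooks. The ports $P_1,\dots,P_M$ are copies of $\C^2$ with weight $(1,0)$, and $P_0=\C$ has weight $2M$. For each $i\ge1$ and each $\sigma\in\{0,1,*\}$ there is a slot $(i,0,0)$, which has degree $1$ if $y_i=\sigma$ and degree $0$ otherwise.

In the resulting network, all blocks other than $P_1,\dots,P_M$ are one-dimensional. By the proof of Lemma~\ref{lem:sum}, the space $H(\cN)$ has a basis $\omega_y$, $y\in\cY_w$. Each $\omega_y$ is a wedge product of $\nu$ monomials from $\nu$ distinct edges. For each $i\ge1$, exactly one of these edges contains $P_i$. It is the leg of the slot for $(i,y_i)$, and its monomial contains the first basis vector $v_i$ of $P_i$.

Put $k=m-1$. Use the construction before Lemma~\ref{lem:pyramid} with
\[
\ell=1+\sum_b\dim V_b,\qquad \dim Y=|\Pi|+\nu .
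\]
Since $\ell\le|\Pi|$, this is allowed, and $\dim V=n$. Let $\mu$ be the weight that this construction produces. It is a partition because $H(\cN)\ne0$. Put $\lambda=\mu+(1^n)$. By Lemmas~\ref{lem:column} and~\ref{lem:pyramid}, the vectors $\Phi(\pi\wedge\eta\wedge\omega_y)$ form a basis of $\HWV_\lambda(\Sym^n\Sym^mV)$. In particular $a_\lambda(n,m)=|\cY_w|$.

For a form $f$, let $J(f)$ be the wedge product of its $n$ first partial derivatives. The definition of $\Phi$ gives
\begin{equation}\label{eq:jacobian}
(g\Phi(\omega))(f)=\det(g)\,\langle g\omega,J(f)\rangle\qquad(g\in\GL(V)).
\end{equation}
For the power sum, the translates of $J(f)$ are, up to scalars, the wedge products of the $k$-th powers of $n$ independent linear forms. These span $\Lambda^n\Sym^kV^*$. So $\mult_\lambda(X_1^m+\dots+X_n^m)=a_\lambda(n,m)$.

We now define $f$. We denote the variable dual to a basis vector $x$ by $x^*$, and we extend this notation to monomials. Number the edges by $1,2,\dots$. For the edge $e$, let $\varphi_e$ be $(z^*)^{k-3}$ times one linear form from each of its three blocks. In a one-dimensional block we take the dual variable. In the block $P_i$ of the leg for $(i,\sigma)$ we take $\xi_\sigma$. Put
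\[
h_j=\sum_e e^{\,j-1}\varphi_e\qquad(1\le j\le\nu).
\]
Let $g_1,\dots,g_{\dim Y}$ be a list of the monomials dual to $\Pi$ and the forms $h_j$. We order it so that $g_i=(z^{k-1}x_i)^*$ for $i\le\ell$, where $x_1,\dots,x_\ell$ are the basis vectors outside $Y$. Finally, put
\[
f=\sum_jy_j^*g_j .
\]
This form has integer coefficients of polynomial bit length, and it depends only on $|w|$.

\begin{lemma}\label{lem:rank}
$\mult_\lambda(f)$ is the rank of the family $(\xi_y)_{y\in\cY_w}$.
\end{lemma}

\begin{proof}
By \eqref{eq:jacobian}, the multiplicity is the rank of the family of functions
\[
g\mapsto\langle g(\pi\wedge\eta\wedge\omega_y),J(f)\rangle .
\]
Up to sign, $J(f)=\bigwedge_jg_j\wedge J'$, where $J'$ is the wedge product of the derivatives with respect to $x_1^*,\dots,x_\ell^*$.

Let $G$ and $N$ be as in the proof of Lemma~\ref{lem:pyramid}, and let $N^-$ be the transpose of $N$. The products $g=u'\gamma u$ with $u'\in N^-$, $\gamma\in G$ and $u\in N$ are dense in $\GL(V)$. The factor $u$ fixes $\pi\wedge\eta\wedge\omega_y$. On forms, $N^-$ adds to each monomial only monomials of smaller level. The $g_j$ have level at most $3K$, and their span contains all monomials of smaller level. So $N^-$ fixes $\bigwedge_jg_j$.

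The forms $g_j$ pair to zero with $z^{k-1}Y$, and the forms $h_j$ pair to zero with $\Pi$. The pairing is therefore a block triangular determinant, equal to
\[
\chi(\gamma)\cdot\langle\gamma\eta,u'^{-1}J'\rangle\cdot\langle\gamma\omega_y,h_1\wedge\dots\wedge h_\nu\rangle ,
\]
where $\chi$ is a nonzero multiple of the character by which $G$ acts on $\pi$.

The first two factors do not depend on $y$. The second is nonzero at $\gamma=u'=1$, because
\[
\langle z^{k-1}y_j,\partial f/\partial x_i^*\rangle=\langle z^{k-1}x_i,g_j\rangle\qquad(i,j\le\ell)
\]
is nonzero exactly when $i=j$. As $G\times N^-$ is irreducible, both factors can be dropped without changing the rank.

The last factor is a nonzero Vandermonde determinant, in the numbers of the edges of $\omega_y$, times one pairing for each of these edges. So it is a nonzero constant, times a character that does not depend on $y$, times $\prod_{i=1}^M\xi_{y_i}(\gamma v_i)$. The vectors $\gamma v_i\in P_i\setminus\{0\}$ can be chosen independently. Hence these functions satisfy the same linear relations as the tensors $\xi_y$.
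\end{proof}

Lemmas~\ref{lem:forest} and~\ref{lem:rank} give $a_\lambda(n,m)-\mult_\lambda(f)=[w\in\cL]$. This proves Theorem~\ref{thm:orbit}.\qed

\section{Proof of Main Theorem~\ref{thm:modular}}\label{sec:modular}

Now $\F$ has characteristic $p>0$, and we put $d=2p$. The port $P_0$ is one-dimensional and all other ports are two-dimensional. There is no form to encode a linear system any more. We will instead assemble the system from modules that fail to split in characteristic $p$.

\subsection*{Cubical Modules}

A \emph{cubical module} $X$ on a finite set $I$ of ports consists of finite-dimensional spaces $X_S$ for $S\subseteq I$ and commuting maps $E_i:X_S\to X_{S\setminus\{i\}}$ for $i\in S$. In degree $S$, the ports in $S$ are \emph{low} and the others are \emph{high}. We let $E_i$ act by zero where $i$ is high, and we regard ports outside $I$ as always high. The tensor product is given by
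\[
(X\otimes X')_S=\bigoplus_{S=S_1\sqcup S_2}X_{S_1}\otimes X'_{S_2},
\]
where $E_i$ acts by the Leibniz rule. It is exact in each argument.

The \emph{contraction} of $X$ at a port $i$ is the kernel of $E_i$ on the part of $X$ where $i$ is low. It is a cubical module on the other ports. Contraction commutes with direct sums, and with tensoring by modules that do not involve $i$. Let $h(X)$ be the dimension of the space obtained by contracting all ports. We compute in the ring of formal differences of cubical modules, in which addition is the direct sum. Contraction and $h$ extend additively to this ring.

Consider a polynomial representation of $\prod_i\GL(P_i)$ that is homogeneous of degree $n_i$ in $P_i$. It gives a cubical module: in degree $S$ take the weight space with weight $(n_i-1,1)$ for $i\in S$ and $(n_i,0)$ for $i\notin S$, and let $E_i$ be the raising operator. This construction respects tensor products. Higher divided powers of the raising operators vanish on these weight spaces, so
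\begin{equation}\label{eq:h}
h(X)=\dim\HWV_{((n_i-1,1))_i}(X).
\end{equation}

We need the following cubical modules.
\begin{itemize}
\item $\one$ is one-dimensional in degree $\emptyset$, and $L_i$ is one-dimensional in degree $\{i\}$.
\item $P_i$ is one-dimensional in degrees $\{i\}$ and $\emptyset$, with $E_i\ne0$. A direct sum of tensor products of modules $\one$, $L_i$, $P_i$ is called \emph{elementary}.
\item $C\subseteq P_1\otimes P_2$ is the submodule in degrees $\emptyset,\{1\},\{2\}$.
\item The \emph{fan} $T_r$ has one port called its \emph{root} and $r$ ports called its \emph{leaves}. It has a basis vector $t_R$ for each set $R$ of leaves, for which exactly the leaves in $R$ are high. It has one more basis vector $t'$, for which only the root is high. For a leaf $i\notin R$ we put $E_it_R=t_{R\cup\{i\}}$. The operator of the root sends $t_\emptyset$ to $t'$. All other images of basis vectors are zero.
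\end{itemize}
Thus $T_0$ is the module $P_i$ of its root. If $Q=P_1\otimes P_2\otimes P_3$, then $T_2\cong Q/C$ with root $3$.

\begin{lemma}\label{lem:glue}
Let $X$ have a port $i$, and let $T_1$ and $T_2$ have root $i$ and new leaves. Contracting $X\otimes T_1$ at $i$ gives $X$, with $i$ renamed to the leaf. If $X=T_r$ and $i$ is one of its leaves, then contracting $X\otimes T_2$ at $i$ gives $T_{r+1}$.
\end{lemma}

\begin{proof}
Split $X=X_{\rm low}\oplus X_{\rm high}$ according to the port $i$. In both cases the contraction is spanned by the vectors $v\otimes t'-E_iv\otimes t_\emptyset$ with $v\in X_{\rm low}$, and the vectors $v\otimes t_R$ with $v\in X_{\rm high}$ and $R\ne\emptyset$. So it is a copy of $X_{\rm low}$ where all new leaves are low, and a copy of $X_{\rm high}$ in each other degree of the new leaves. Multiply the latter copies by $-1$. Then a new leaf acts as $E_i$ on the first copy and as the identity between the other copies. Both claims follow.
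\end{proof}

\subsection*{Fans from Divided Powers}

\begin{lemma}\label{lem:decompose}
There are the following isomorphisms of cubical modules.
\begin{enumerate}
\item[(a)] $\Gamma^cP_i\cong P_i$ if $p\nmid c$, and $\Gamma^cP_i\cong\one\oplus L_i$ if $p\mid c$ and $c>0$.
\item[(b)] $\Gamma^d(P_1\otimes P_2)\cong\one\oplus T_1\oplus(L_1\otimes L_2)$.
\item[(c)] $Z(P_1,P_2)\cong C\oplus(L_1\otimes P_2)\oplus(P_1\otimes L_2)\oplus(L_1\otimes L_2)$.
\item[(d)] $C\otimes\Gamma^d(P_1\otimes P_2\otimes P_3)\cong C\oplus T_2\oplus(\text{an elementary module})$.
\end{enumerate}
\end{lemma}

\begin{proof}
A tensor product of distinct ports has a basis of vectors $v_S$, where $S$ is the set of low ports. In degree $S$, its $c$-th divided power has a basis of divided monomials $v_\emptyset^{(c-j)}v_{S_1}\cdots v_{S_j}$, where $\{S_1,\dots,S_j\}$ runs through the set partitions of $S$ with $j\le c$. We write such a monomial as $S_1|\cdots|S_j$. The operator $E_i$ deletes $i$. The coefficient is $c-j+1$ if $\{i\}$ is a part, and it is $1$ otherwise. This gives (a).

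Let $c=d$, so that the coefficient for a singleton part is $1-j$. Then the empty partition spans a direct summand $\one$. The partitions with one part span a submodule. It is $T_1$ for two ports and $Q/\one$ for three ports. The vectors $q_{ij}=ij+i|j$ are killed by all operators. This gives (b).

For three ports, let $R$ be spanned by the three vectors $q_{ij}$, the three vectors $i|jk+123$, and the vector $1|2|3-2\cdot123$. We have
\[
E_i(i|jk+123)=0,\qquad E_j(i|jk+123)=q_{ik},\qquad E_i(1|2|3-2\cdot123)=-2q_{jk}.
\]
So $R$ is a submodule, and $\Gamma^d(P_1\otimes P_2\otimes P_3)\cong\one\oplus Q/\one\oplus R$. To prove (d), we tensor the last two summands with $C$.

The module $C\otimes R$ is one-dimensional in each degree of size two and zero in smaller degrees. So it is determined by the map $(E_1,E_2,E_3)$ from its degree $\{1,2,3\}$ to $\F^3$. The images of $C_{\{1\}}\otimes q_{23}$ and $C_{\{2\}}\otimes q_{13}$ are the first two coordinate lines. Hence the image of the map is a coordinate subspace, and $C\otimes R$ is elementary.

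For $S\subseteq\{1,2,3\}$ put $I_S=\bigotimes_{i\in S}L_i\otimes\bigotimes_{i\notin S}P_i$. We have $\Hom(X,I_S)=X_S^*$, so these are the indecomposable injective cubical modules on three ports. The module $C\otimes Q$ has a filtration with factors $I_\emptyset=Q$, $I_{\{1\}}$ and $I_{\{2\}}$, so it is injective. Therefore the inclusion $C=C\otimes\one\to C\otimes Q$ extends to a map $Q\to C\otimes Q$. The extension has kernel zero, because the socle $\one$ of $Q$ lies in $C$. It splits, because $Q$ is injective. Hence $C\otimes(Q/\one)$ is the direct sum of $Q/C\cong T_2$ and an injective module, which is elementary. This gives (d).

For (c), put $A=P_1\oplus P_2$. The weight space $(2,1^{2d-2})$ of $\Lambda^{2d}(B\otimes A)$ is $\Lambda^2A\otimes A^{\otimes(2d-2)}$. All simple raising operators of $\GL(B)$ except the first wedge two adjacent copies of $A$. Their common kernel is $\Lambda^2A\otimes\Gamma^{2d-2}A$. On this kernel, the first operator is the Koszul differential. Higher divided powers act by zero. So $Z(P_1,P_2)$ is the space of $2$-cocycles, in bidegree $(d,d)$, of the Koszul complex $\Lambda^\bullet A\otimes\Gamma^{2d-\bullet}A$.

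In this bidegree, the complex is the tensor product of the exact complexes
\[
0\to\Gamma^dP_i\to P_i\otimes\Gamma^{d-1}P_i\to\Lambda^2P_i\otimes\Gamma^{d-2}P_i\to0\qquad(i=1,2).
\]
So it is exact, and the $2$-cocycles are isomorphic to the cokernel of its first differential. By (a), the injection $\Gamma^dP_i\to P_i\otimes\Gamma^{d-1}P_i$ is the direct sum of the inclusion $\one\to P_i$ and the identity $L_i\to L_i$. The cokernel splits accordingly into four summands. They are $(P_1\oplus P_2)/\one\cong C$, $L_1\otimes P_2$, $P_1\otimes L_2$ and $L_1\otimes L_2$.
\end{proof}

A \emph{term} is a tensor product of modules $\Gamma^c(P_i\otimes P_j\otimes P_k)$ whose total degree at every two-dimensional port is divisible by $p$. Here the nonzero indices among $i,j,k$ are distinct. The integer combinations of terms form a ring $\cA$.

Let $\Delta\ge2p$ be a multiple of $p$. By Lemma~\ref{lem:decompose}(a),
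\[
M_2:=\Gamma^{\Delta-1}P_i\otimes P_i\cong P_i\oplus L_i,\qquad
M_3:=\Gamma^{\Delta-p-1}P_i\otimes\Gamma^pP_i\otimes P_i\cong P_i\oplus L_i\oplus L_i .
\]
Hence
\begin{equation}\label{eq:pad}
L_i=M_3-M_2,\qquad P_i=2M_2-M_3,\qquad \one=\Gamma^\Delta P_i-M_3+M_2 .
\end{equation}
So $\cA$ contains all elementary modules. By Lemma~\ref{lem:decompose}(b), it contains $T_1$.

\begin{lemma}\label{lem:fan}
There is an element $X\in\cA$ on the ports $1,\dots,5$ such that contracting $Z(P_4,P_5)\otimes X$ at the ports $4$ and $5$ gives $T_2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:decompose}(c) and (d), we have $T_2=Z(P_1,P_2)\otimes X_1+X_2$ with $X_1,X_2\in\cA$. Let $T_1'$ have root $4$ and leaf $1$, and let $T_1''$ have root $5$ and leaf $2$. Put
\[
X=T_1'\otimes T_1''\otimes X_1+L_4\otimes L_5\otimes X_2 .
\]
By Lemma~\ref{lem:glue}, the first summand contributes $Z(P_1,P_2)\otimes X_1$. The second contributes $X_2$, because the hook module is one-dimensional in degree $\emptyset$.
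\end{proof}

\subsection*{Reduction from Reconfiguration to Networks of Fans}

A \emph{pattern} is a nonempty partial map from $\{1,\dots,M\}$ to $\{0,1,*\}$. We view it as a set of pairs $g=(v,\sigma)$. For a list $\mathcal P$ of patterns, let $\Psi(\mathcal P)$ be the space of functions $\psi:\{0,1,*\}^M\to\F$ such that
\begin{enumerate}
\item[(i)] the values of $\psi$ on any three words that differ only in one common position sum to zero, and
\item[(ii)] $\psi$ vanishes on every word that extends a pattern in $\mathcal P$.
\end{enumerate}
This can be seen as an instance of quantum satisfiability \cite{Bra06} over $\F$ with product constraints.

\begin{lemma}\label{lem:reconf}
Let $\cL\in\PSPACE$. From $w$ one can compute in polynomial time a list $\mathcal P$ and one more pattern $t$ with $\dim\Psi(\mathcal P)-\dim\Psi(\mathcal P,t)=[w\in\cL]$.
\end{lemma}

\begin{proof}
We use nondeterministic constraint logic \cite{HD05}. An instance is a weighted cubic graph with two legal orientations $s$ and $t$. An orientation is legal if the incoming weight at each vertex is at least $2$. It is $\PSPACE$-complete to decide whether $s$ can be turned into $t$ by reversing one edge at a time through legal orientations. Reduce the complement of $\cL$ to this problem, and encode orientations as words in $\{0,1\}^M$.

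For each edge, list the patterns that assign $*$ to it and assign bits to its at most four neighboring edges, such that both endpoints are legal for both directions of the edge. These patterns define a graph of moves on $\{0,1\}^M$. The component of $s$ in this graph consists of the legally reachable orientations. Let $\mathcal P$ consist of these patterns and $s$.

A function with property (i) is freely determined by its values on $\{0,1\}^M$. By (i), it suffices to check (ii) on words with no $*$ outside the pattern. So $\psi\in\Psi(\mathcal P)$ if and only if $u\mapsto(-1)^{u_1+\dots+u_M}\psi(u)$ is constant on the components of the graph of moves and vanishes at $s$. Adding $t$ lowers the dimension by one if $t$ is not in the component of $s$, and otherwise it changes nothing.
\end{proof}

We realize $\Psi(\mathcal P)$ by fans. Take a port for each position $v$, and a port $(g,\phi)$ for each pattern $\phi$ and each $g\in\phi$. For each pair $g=(v,\sigma)$ take a fan with root $v$ whose leaves are the ports $(g,\phi)$. For each pattern $\phi$ take a fan with a new root whose leaves are the ports $(g,\phi)$. Let $X(\mathcal P)$ be the tensor product of all these fans.

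\begin{lemma}\label{lem:network}
We have $h(X(\mathcal P))=\dim\Psi(\mathcal P)$. Tensoring with the module $P_i$ at the root $i$ of a pattern has the same effect on $h$ as deleting that pattern from $\mathcal P$.
\end{lemma}

\begin{proof}
Contract the root of each pattern first. This leaves the submodule of the tensor product of the modules $P_i$ of its leaves in which at least one leaf is high.

In the degree where all remaining ports are low, a basis is indexed by pairs $(u,R)$. The word $u\in\{0,1,*\}^M$ records, for each $v$, which of the three fans with root $v$ has a low root. The set $R$ consists of the ports $(g,\phi)$ at which the fan of $g$ is high, so that the fan of $\phi$ is low. The pair must be \emph{allowed}: all ports in $R$ have $g\in u$, and $R$ does not contain all ports of any pattern. Let $\psi(u,R)$ be the coordinates of a vector, and set them to zero for pairs that are not allowed.

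The operator of a port $i=(g,\phi)$ gives the equations
\[
\psi(u,R)+\psi(u,R\cup\{i\})=0
\]
for all allowed $(u,R)$ with $g\in u$ and $i\notin R$. Together, these equations say that $\psi(u,R)=(-1)^{|R|}\psi(u,\emptyset)$ for all allowed pairs, and that $\psi(u,\emptyset)=0$ whenever $u$ extends a pattern. To see the latter, let $R$ consist of all but one of the ports of that pattern.

The operator of a port $v$ says that the three values $\psi(u,R)$ obtained by varying $u_v$ sum to zero, for each $R$ that avoids the fans with root $v$. Each of these equations is a multiple of the one for $R=\emptyset$. So $\psi(\cdot,\emptyset)$ ranges exactly over $\Psi(\mathcal P)$.

If we tensor with $P_i$ at the root of a pattern, contracting this root leaves the full tensor product of the modules of its leaves. Then this pattern imposes no restriction on $R$, and hence none on $\psi(\cdot,\emptyset)$.
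\end{proof}

\subsection*{Reduction from Networks of Fans to \textsc{(Dual)Plethysm}}

Let $i$ be the root of the pattern $t$. By Lemmas~\ref{lem:reconf} and~\ref{lem:network},
\[
[w\in\cL]=h\big(X(\mathcal P,t)\otimes(P_i-\one)\big).
\]
Use Lemma~\ref{lem:glue} to replace each fan with more than two leaves by copies of $T_2$. Then use Lemma~\ref{lem:fan} to replace each copy of $T_2$. Both steps introduce new ports. We obtain
\[
[w\in\cL]=h\Big(\bigotimes_jX_j\otimes\bigotimes_{(i,i')}Z(P_i,P_{i'})\Big).
\]
There are polynomially many factors, and up to renaming ports the $X_j$ come from a fixed finite subset of $\cA$.

Write each $X_j$ as a sum of terms with signs, and expand the product. This gives a signed sum of terms, indexed by strings of polynomial length. The degree of a term at a port is a multiple of $p$, but it may depend on the term. To correct this, fix a multiple $D_*$ of $p$ that exceeds all these degrees by at least $2p$. At each port, multiply each term by the expression \eqref{eq:pad} for $\one$, with $\Delta$ chosen so that the degree becomes $D_*$. Expand again.

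The result is indexed by two polynomial-time recognizable sets $\cY_+$ and $\cY_-$, one for each sign. The term of an index $y$ is computable in polynomial time. Take a list of slots that contains every triple of ports often enough, and write the term as $\bigotimes_e\Gamma^{c_e(y)}(P_{e_1}\otimes P_{e_2}\otimes P_{e_3})$. Add one more slot $(0,0,0)$, which contributes a one-dimensional factor. Choose its degree so that $\sum_ec_e(y)$ does not depend on $y$. Then the degree at $P_0$ does not depend on $y$ either.

Now Lemma~\ref{lem:sum} applies to $\cY_+$ and to $\cY_-$. For $P_0$ we take its degree as the weight. For a two-dimensional port we take $(n_i-1,1)$, where $n_i$ is its degree including the hook modules. By \eqref{eq:h}, we obtain two leveled networks with
\begin{equation}\label{eq:difference}
\dim H(\cN_+)-\dim H(\cN_-)=[w\in\cL].
\end{equation}
Lemma~\ref{lem:pyramid} with $Y=0$ and $k=m$ turns each of these dimensions into a coefficient $b^\F_\lambda(n,m)$. For $m\ge4$ we can take $k=m-1$ instead. Since $\dim V\le|\Pi|\le n$, Lemma~\ref{lem:column} then gives $b^\F_\lambda(n,m-1)=a^\F_{\lambda+(1^n)}(n,m)$. This proves Theorem~\ref{thm:modular}.\qed

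\section{Connection to Foulkes Modules}\label{sec:foulkes}

Let $H=\mathfrak S_3\wr\mathfrak S_n\subseteq\mathfrak S_{3n}$. The \emph{Foulkes module} $\F[\mathfrak S_{3n}/H]$ is the permutation module on the partitions of a $3n$-element set into triples. Let $S^\lambda$ be the Specht module. In characteristic zero, $\dim\Hom(S^\lambda,\F[\mathfrak S_{3n}/H])$ equals $a_\lambda(n,3)$. This gives a second modular version of the plethysm coefficient, for which the inner parameter $3$ is already hard.

\begin{theorem}\label{thm:foulkes}
Let $\F$ have odd characteristic. Then the statement of Theorem~\ref{thm:modular} holds for the numbers $\dim\Hom_{\mathfrak S_{3n}}(S^\lambda,\F[\mathfrak S_{3n}/H])$, and computing them is $\PSPACE$-complete under Turing reductions.
\end{theorem}

\begin{proof}
The proof of Lemma~\ref{lem:pyramid} also applies to $\Lambda^n\Lambda^3V$. Take $V=\bigoplus_bV_b$ with the levels $a_b$, and let $\Pi$ consist of the wedge monomials of negative level. The wedge monomials of level zero again span $W$. So by \eqref{eq:difference}, the indicator $[w\in\cL]$ is a difference of two numbers $\dim\HWV_\mu(\Lambda^n\Lambda^3V)$.

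In odd characteristic, $\Lambda^n\Lambda^3V$ is the subspace of $V^{\otimes3n}$ on which $H$ acts by the sign of $\mathfrak S_{3n}$. We have $\HWV_\mu(V^{\otimes3n})=S^\mu$ by the kernel intersection theorem \cite[17.18]{Jam78}, and $S^\mu\otimes\mathrm{sgn}\cong(S^{\mu^t})^*$ by \cite[8.15]{Jam78}. Frobenius reciprocity gives
\[
\HWV_\mu(\Lambda^n\Lambda^3V)\cong\big((S^{\mu^t})^*\big)^H\cong\Hom_{\mathfrak S_{3n}}\big(S^{\mu^t},\F[\mathfrak S_{3n}/H]\big).
\]
The upper bound is part of the next proposition.
\end{proof}

\section{Containment in PSPACE}\label{sec:upper}

\begin{proposition}\label{prop:upper}
For fixed $m$ and $\F$, the numbers $a^\F_\lambda(n,m)$, $b^\F_\lambda(n,m)$, $\dim\HWV_\lambda(\Lambda^n\Lambda^3V)$ and $\mult_\lambda(f)$ can be computed in polynomial space.
\end{proposition}

\begin{proof}
Each weight space involved has a monomial basis indexed by strings of polynomial length. The group $U$ is generated by the maps $x_{i+1}\mapsto x_{i+1}+tx_i$. So the highest weight vectors form the kernel of an integer matrix $E$, which records the coefficients of the positive powers of $t$ in the action of these maps.

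For $\mult_\lambda(f)$, let $R$ be the matrix that sends a weight vector $F$ to the coefficient vector of the polynomial $g\mapsto F(f\circ g)$ in the entries of $g$. The multiplicity is the rank of $R$ on $\ker E$, which is
\[
\operatorname{rank}\begin{pmatrix}E\\R\end{pmatrix}-\operatorname{rank}E .
\]

Both matrices have exponential size. Their entries have polynomial bit length and can be computed in polynomial space by expanding products. The rank of a matrix over $\mathbb Q$ or a fixed prime field is computed by uniform circuits of polylogarithmic depth \cite{Mul87}, and hence in polylogarithmic space \cite{Bor77}. Running this algorithm on our matrices, and recomputing each entry when it is needed, takes polynomial space.
\end{proof}

\end{document}
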